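\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ta}{\theta}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}

\title[A Phase Transition for Low SNR GMMs with Random Centers]{A Phase Transition in the Likelihood Landscape of Low SNR Gaussian Mixtures with Random Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the population log likelihood of a uniform mixture of $K$ spherical Gaussians in $\R^d$ with independent Gaussian centers, at low signal-to-noise ratio. We show that its landscape has a phase transition at $K=d^{1/4}$, up to a logarithmic factor. If $K\le cd^{1/4}$, every critical point other than the truth is a strict saddle, and Expectation-Maximization (EM) with exactly $K$ components converges to the truth from almost every initialization. If $Cd^{1/4}(\log d)^{3/4}\le K\le cd$, there are at least $K$ spurious local maxima, each of which attracts EM from an open set. The transition occurs far below the threshold $d^{3/2}$ conjectured for efficient tensor decomposition. The positive result is deterministic, and holds for all centers sufficiently close to a regular simplex.
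\end{abstract}

\section{Introduction}
Expectation-Maximization (EM) is the standard way to fit a Gaussian mixture model (GMM), but little is known about when it reaches the global maximum of the likelihood. For a balanced mixture of two Gaussians, it does so from almost every initialization \cite{XHM,DTZ}. For $K\ge3$ free centers in $\R^d$, fitted with exactly $K$ components, the published guarantees are local (see e.g.\ \cite{ZLS}). Indeed, \cite{JZBWJ} constructs well-separated uniform mixtures whose bad local maxima trap randomly initialized EM, and \cite{CSXZ} describes the structure of such maxima. The recent global guarantees of \cite{ZXFD,ZZXFD} use more components than the truth contains, and require separation of order at least $\sqrt d$.

Katsevich and Bandeira \cite{KB} considered the opposite regime of low signal-to-noise ratio (SNR). They expanded the log likelihood and found that maximizing it amounts to matching the moments of the mixture one at a time, each by least squares on the set where the earlier ones are matched. They analyzed these problems for two components and for mixtures on a line, and they proposed mixtures with random centers as a model in which to study the roughness of the landscape. Their point of reference was $K\approx d^{3/2}$, up to which a random third moment tensor can be decomposed efficiently \cite{MSS}, and beyond which this is believed to be hard. They left open both the shape of the landscape and the rigorous passage from moments to EM.

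In this paper we settle both for $K\le cd$, apart from a logarithmic window. The landscape is benign, and EM converges globally, as long as $K\lesssim d^{1/4}$. To our knowledge this is the first global convergence theorem for exactly parameterized EM with $K\ge3$ free, non-collinear centers. Just above $d^{1/4}$, spurious local maxima appear. Thus the landscape is already rough while the centers are nearly orthogonal, and can be recovered by spectral methods \cite{HK}.

The core of the problem is to maximize $\sum_{ij}Q_{ij}^3$ over orthogonal matrices $Q$ that fix the all-ones vector. Jin \cite{Jin} recently proved that $\sum_{ij}Q_{ij}^4$ has no spurious local maxima on the orthogonal group. We take from that work the idea of testing the Hessian on a rank-two rotation attached to a large entry. For cubes, signs matter. Reflecting one center gives a saddle whose instability is only of order $1/K$, and the phase transition occurs when the randomness of the centers overcomes it. Degenerate saddles also occur in unconstrained tensor decomposition \cite{AV}.

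Our passage from moments to the likelihood follows the scheme of Fan, Sun, Wang and Wu \cite{FSWW}. They proved benign and non-benign results for orbit models, in which all centers are images of one vector. Since our centers are free, we give a direct proof.

\subsection*{Paper Organization}
Section~\ref{sec:main} states the main results, and two key lemmas on the third moment landscape. Section~\ref{sec:EM} transfers these lemmas to the likelihood and to EM. Section~\ref{sec:ex} applies them to random centers and discusses finite samples. The key lemmas are proved in Section~\ref{sec:third}. The appendix shows that EM avoids saddles.

\subsection*{Notation}
We write $|\cdot|$ for the Euclidean norm of a vector or tensor, and $\|\cdot\|$, $\|\cdot\|_F$ for the operator and Frobenius norms of a matrix. Entrywise products are denoted by $\circ$, and powers of vectors are entrywise. We let $H=\one^\perp\subset\R^K$, let $P$ be the projection onto $H$, and let $\nu_j$ be the $j$th column of $P$. The group $\mathcal O=\{Q\in O(K):Q\one=\one\}$ is identified with $O(H)$. Outside Section~\ref{sec:EM} and the appendix, $c$ and $C$ denote absolute positive constants unless stated otherwise.

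\section{Model Description and Main Theorem}\label{sec:main}
Let $K\ge3$ and $a_1,\dots,a_K\in\R^d$. We observe $Y=\sg Z+a_{\mathbf j}$, where $Z\sim\mathcal N(0,I)$ and $\mathbf j$ is independent and uniform on $\{1,\dots,K\}$. The weights and $\sg$ are known. For $\ta=(\ta_1,\dots,\ta_K)$, the population log likelihood and the posterior weights are
\[
L(\ta)=\E\log\sum_je^{-|Y-\ta_j|^2/2\sg^2},\qquad
w_i(y)=\frac{e^{-|y-\ta_i|^2/2\sg^2}}{\sum_je^{-|y-\ta_j|^2/2\sg^2}}.
\]
Standard EM iterates the map
\[
\sM(\ta)_i=\E[w_i(Y)Y]\,\big/\,\E[w_i(Y)].
\]
The global maximizers of $L$ are the relabelings of $a$. We call $L$ \emph{benign} if its Hessian is negative definite at these points and has a positive eigenvalue at every other critical point.

The problem is translation equivariant, so we center the $a_j$ to have $\sum_ja_j=0$. Let $A$ be the matrix with these columns, and let $\Gamma$ be the restriction of $A^TA$ to $H$. Then $\Gamma=I$ exactly when the centers form a regular simplex of side $\sqrt2$.

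\subsection{Main results}
\begin{thm}\label{thm:random}
Let $a_1,\dots,a_K$ be drawn independently from $\mathcal N(0,I_d/d)$.
\begin{enumerate}
\item[(a)] If $3\le K\le cd^{1/4}$, the following holds with probability at least $1-2e^{-cd^{1/4}}$. For all $\sg\ge\sg_0(K)$, $L$ is benign, and EM converges to a relabeling of $a$ from Lebesgue almost every initialization in $\R^{dK}$.
\item[(b)] If $Cd^{1/4}(\log d)^{3/4}\le K\le cd$, the following holds with probability at least $1-1/d$. For all sufficiently large $\sg$, $L$ has at least $K$ nondegenerate local maxima that are not global and are not relabelings of one another. EM converges to each of them from an open set of initializations.
\end{enumerate}
\end{thm}

Part (a) is a case of the following deterministic statement.

\begin{thm}\label{thm:det}
There is an absolute constant $c_0>0$ such that the conclusion of Theorem~\ref{thm:random}(a) holds for all centers with $\|\Gamma-I\|\le c_0K^{-3/2}$.
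\end{thm}

In particular it holds for a regular simplex with any number of vertices. By Theorem~\ref{thm:random}(b), the exponent $3/2$ cannot be lowered.

\medskip\noindent\textbf{Discussion.}
Let $T_k(\ta)=\frac1K\sum_j\ta_j^{\otimes k}$. When $\Gamma$ is invertible, the configurations that match $T_1(a)$ and $T_2(a)$ are the matrices $AQ$ with $Q\in\mathcal O$. Put
\[
S=\sum_j\nu_j^{\otimes3},\qquad S_Q=\sum_j(Q\nu_j)^{\otimes 3}.
\]
The third moment matching problem of \cite{KB} is then to minimize
\begin{equation}\label{ell}
\ell_\Gamma(Q)=K^2|T_3(AQ)-T_3(A)|^2=\la S_Q-S,\,\Gamma^{\otimes3}(S_Q-S)\ra .
\end{equation}
For the regular simplex, $\ell_I=2(K-F)$, where $F(Q)=\sum_{ij}Q_{ij}^3$.

The exponent $1/4$ can be read off near the reflection that sends the last center to its negative. Tilt the normal of this reflection by a small vector $y$. To leading order,
\[
\ell_\Gamma\approx4+24|y|^4+32\sum_ay_a^3+24\la g,y\ra,
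\]
where $g$ records the correlations of the last center with the others. These have size $d^{-1/2}$. The linear term pushes $y$ out to $|y|^2\asymp(K/d)^{1/3}$, where the quartic term has positive curvature. This curvature beats the cubic term in every coordinate once $(K/d)^{2/3}\gg\sqrt{(\log d)/d}$, which is the condition in part (b).

The two theorems rest on the following key lemmas.

\begin{lemma}\label{lem:benign}
If $\|\Gamma-I\|\le c_0K^{-3/2}$, then the only critical points of $\ell_\Gamma$ on $\mathcal O$ with positive semidefinite Hessian are the permutation matrices. At these the Hessian is positive definite.
\end{lemma}

For the second lemma, let $e=\nu_K/|\nu_K|$, and let $P'$ be the projection onto $H'=\{y\in H:y_K=0\}=H\cap e^\perp$. Let $E=\Gamma-I$, extended by $E\one=0$, and put $g=P'Ee$.

\begin{lemma}\label{lem:spurious}
For every $C_0$ and all sufficiently small $\eta>0$, the following holds. Suppose that
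\begin{equation}\label{hyp}
\|E\|\le\kappa\le\eta,\quad |g|\ge\kappa/C_0,\quad \|g\|_\infty\le\eta\kappa^{4/3},\quad\|P'Eg\|_\infty\le\eta\kappa^2
\end{equation}
for some $\kappa>0$. Then $\ell_\Gamma$ has a nondegenerate local minimum $Q$ with $\|Q-(I-2ee^T)\|_F\le C\kappa^{1/3}$ and $\ell_\Gamma(Q)\ge3$.
\end{lemma}

\section{Expectation Maximization in the Low SNR Regime}\label{sec:EM}
In this section we rescale so that the noise variance is $1$ and the true centers are $\eps a_j$, where $\eps=1/\sg$.

\subsection{The EM map}
Let $W=\operatorname{diag}(\E w_i)\otimes I_d$. Differentiating under the expectation gives
\begin{equation}\label{missing}
\sM(\ta)=\ta+W^{-1}\nabla L(\ta),\qquad
\la v,(W+\nabla^2L)v\ra=\E\,\operatorname*{Var}_{i\sim w(Y)}\la v_i,Y-\ta_i\ra .
\end{equation}
So the fixed points of $\sM$ are the critical points of $L$. At such a point the Jacobian $J=I+W^{-1}\nabla^2L$ is self-adjoint for the inner product defined by $W$, and has nonnegative eigenvalues. In particular, a nondegenerate local maximum attracts a neighborhood.

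\begin{lemma}\label{lem:bounded}
If all true centers have norm at most $\rho$, then $|\sM(\ta)_i|\le|\ta_i|/\sqrt2+C(K,d,\rho)$. Hence the critical set and every EM orbit are bounded.
\end{lemma}
\begin{proof}
Let $\E_i$ denote expectation under the law of $Y$ reweighted by $w_i$. This law has mean $\ta'=\sM(\ta)_i$. The gradient of its log density is $\ta_i-y+\bar a(y)-\bar\ta(y)$, where $\bar\ta=\sum_jw_j\ta_j$, and $\bar a$ is the posterior mean of the true center. This gradient has mean zero, so $b=\E_i\bar\ta(Y)$ satisfies $|\ta'+b-\ta_i|\le\rho$.

The map $\bar\ta$ is the gradient of a convex function. Integrating by parts against $y-\ta'$ therefore shows that $V=\E_i|Y-\ta'|^2$ satisfies $V\le d+\rho\sqrt V$. The Gibbs variational principle gives
\[
|y-\bar\ta(y)|^2\le\sum_jw_j(y)|y-\ta_j|^2\le|y-\ta_i|^2+2\log K .
\]
Averaging, $|\ta'-b|^2\le(|b|+\rho)^2+C$. Thus $2\la\ta',b\ra\ge|\ta'|^2-2\rho|b|-C$, and so $|\ta'+b|^2\ge2|\ta'|^2-C$.
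\end{proof}

\begin{lemma}\label{lem:span}
At a critical point, all $\ta_i$ lie in the span $\mathcal A$ of the true centers. There the Hessian is block diagonal with respect to $\mathcal A^K\oplus(\mathcal A^\perp)^K$. The second block is negative semidefinite, and it is definite if the $\ta_i$ are distinct.
\end{lemma}
\begin{proof}
The component $Y^\perp$ of $Y$ in $\mathcal A^\perp$ is an independent standard Gaussian. Integration by parts gives $\sum_i\la\ta_i^\perp,\nabla_iL\ra=-\E|\sum_iw_i\ta_i^\perp|^2$. Exponentials with distinct exponents are linearly independent, so at a critical point every $\ta_i^\perp$ vanishes. The mixed block vanishes by reflection symmetry. By \eqref{missing}, the second block is $v\mapsto-\E|\sum_iw_iv_i|^2$.
\end{proof}

\subsection{From moments to the likelihood}
\begin{prop}\label{prop:transfer}
\emph{(i)} If $\Gamma$ is invertible and $Q$ is a nondegenerate local minimum of $\ell_\Gamma$, then for small $\eps$ the function $L$ has a nondegenerate local maximum $\eps(AQ+o(1))$.

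\emph{(ii)} If $\|\Gamma-I\|\le c_0K^{-3/2}$ and $\eps\le\eps_0(K)$, the critical set of $L$ is a disjoint union of compact sets $\cC_2$ and $\cC_3$ with the following properties.
\begin{itemize}
\item On $\cC_2$, the Jacobian $J$ has an eigenvalue larger than $1+\eps^2/2K$, and none equal to it.
\item On $\cC_3$, the centers are affinely independent. Each point of $\cC_3$ is either a strict saddle, or a relabeling of the truth with negative definite Hessian.
\end{itemize}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:span} we may assume $d=K-1$. The eigenvalues of $J$ discarded in this reduction lie in $[0,1]$.

Write $\ta=\eps X$ and $X=z\one^T+X_c$ with $X_c\one=0$. Put $\Sigma=X_cX_c^T/K$ and $\Sigma_*=AA^T/K$. Let $R=L(\eps A)-L(\eps X)$ be the Kullback--Leibler divergence. It is a smooth even function of $(\eps X,\eps A)$, so
\begin{equation}\label{expand}
R=\eps^2f_1+\eps^4f_2+\eps^6f_3+O(\eps^8)
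\end{equation}
with polynomial coefficients. This holds with two derivatives in $X$, locally uniformly in $(X,A)$. We need the following slight refinement of \cite[Theorem 2.1]{KB}:
\begin{equation}\label{coeffs}
f_1=\tfrac12|z|^2,\qquad f_2=\tfrac14\|\Sigma-\Sigma_*\|_F^2+O(|z|^2),\qquad f_3(AQ)=\frac{\ell_\Gamma(Q)}{12K^2}.
\end{equation}
To see this, let $u$ and $u_*$ be the fitted and true densities, divided by the standard Gaussian density. Then $u-u_*=\sum_k\eps^kh_k$, where $h_k=\la T_k(X)-T_k(A),\mathrm{He}_k\ra/k!$ and $\mathrm{He}_k$ is the Hermite tensor. Also $u_*=1+O(\eps^2)$. As a formal series, $R$ is the Gaussian mean of $\sum_{n\ge2}(u_*-u)^n/(nu_*^{n-1})$. The $h_k$ are orthogonal, with $\E h_k^2=|T_k(X)-T_k(A)|^2/k!$. Every term of order $\eps^4$ other than $h_2^2/2$ and $h_1h_3$ contains the factor $h_1^2$. This gives \eqref{coeffs}.

Near $\{AQ:Q\in\mathcal O\}$, use the coordinates $(z',\Sigma',Q)$ defined by
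\[
X=z\one^T+\Sigma^{1/2}\Sigma_*^{-1/2}AQ,\qquad z=\eps^2z',\qquad\Sigma=\Sigma_*+\eps\Sigma'.
\]
Then, in $C^2$ on compact sets,
\begin{equation}\label{limit}
\eps^{-6}R=\tfrac12|z'|^2+\tfrac14\|\Sigma'\|_F^2+\frac{\ell_\Gamma(Q)}{12K^2}+O(\eps).
\end{equation}
This proves (i).

For (ii), the admissible matrices $A$ form a compact set. So it suffices to examine critical points $\eps X$ along a sequence with $\eps\to0$ and $A$ convergent, passing to subsequences as needed. If $X$ is bounded, the critical point equations and \eqref{coeffs} give
\begin{equation}\label{crit}
z=O(\eps^4),\qquad(\Sigma-\Sigma_*)X_c=O(\eps^2).
\end{equation}

We claim that $X$ is bounded. By Lemma~\ref{lem:bounded}, $\ta$ has a limit. This limit is critical for a truth with all centers at $0$, so it is $0$ by Lemma~\ref{lem:span}. Suppose that $r=\|\ta\|_F$ satisfies $r/\eps\to\infty$. Apply \eqref{crit} with $(r,\ta/r,\eps A/r)$ in place of $(\eps,X,A)$. The limit of $\ta/r$ has norm one and satisfies $z=0$ and $X_cX_c^TX_c=0$, which is impossible.

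Hence $X\to X_0$, where $X_0\one=0$ and $(X_0X_0^T-AA^T)X_0=0$. The column space $\mathcal X$ of $X_0$ is invariant under $AA^T$, and $X_0X_0^T=AA^T$ on $\mathcal X$. Put $\kappa=\|\Gamma-I\|$. The squared singular values of $X_0$ lie in $\{0\}\cup[1-\kappa,1+\kappa]$. We define $\cC_2$ and $\cC_3$ according to whether the least singular value of $X_c$ is below or above $1/2$.

If $X_0$ has full rank, \eqref{crit} gives $z'\to0$ and $\Sigma'\to0$. By \eqref{limit}, $Q$ tends to a critical point of $\ell_\Gamma$. If this is not a permutation, Lemma~\ref{lem:benign} shows that $\ta$ is eventually a strict saddle. If it is a permutation, then \eqref{limit} is eventually strongly convex on a fixed coordinate ball. Its only critical point there is the relabeled truth.

Suppose that $X_0$ does not have full rank. Split a direction $V$ with $V\one=0$ as $V_1+V_2$, with columns in $\mathcal X$ and $\mathcal X^\perp$ respectively. The Hessian of $\frac14\|XX^T-AA^T\|_F^2$ at $X_0$ is
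\[
\tfrac12\|X_0V_1^T+V_1X_0^T\|_F^2+\|V_2X_0^T\|_F^2-\|A^TV_2\|_F^2 .
\]
Each eigenvalue $h$ of this form satisfies $h\ge-2\kappa$ or $h\le-1+\kappa$. The second case occurs, since $X_0$ has a kernel in $H$ and $\mathcal X^\perp\ne0$. Now $W=(I+o(1))/K$ and $-\nabla^2L=\nabla^2f_1+\eps^2\nabla^2f_2+O(\eps^4)$. So $J$ has $K-1$ eigenvalues tending to $0$, and the others are $1-\eps^2(h+o(1))/K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}
Proposition~\ref{prop:transfer}(ii) shows that $L$ is benign. Consider an EM orbit $\ta^{(t)}$. It is bounded, so the usual ascent inequality and \eqref{missing} give
\begin{equation}\label{ascent}
L(\ta^{(t+1)})-L(\ta^{(t)})\ge c|\ta^{(t+1)}-\ta^{(t)}|^2,\quad|\nabla L(\ta^{(t+1)})|\le C|\ta^{(t+1)}-\ta^{(t)}|.
\end{equation}
The steps tend to zero, so the limit points form a connected set of critical points. This set lies in $\cC_2$ or in $\cC_3$. By Lemma~\ref{lem:avoid}, the first case occurs only for a null set of initializations.

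At an affinely independent configuration, $L$ is real analytic. Indeed, the logits $\log(w_i/w_K)$, $i<K$, are then an affine function of $Y$ of full rank. Integrating in these variables places all dependence on $\ta$ in a Gaussian mixture density, which extends holomorphically with Gaussian tails.

A sequence that satisfies \eqref{ascent}, and has a limit point near which $L$ is analytic, converges \cite[Theorem 2.9]{ABS}. So in the second case the orbit converges to a point of $\cC_3$. The saddles in $\cC_3$ are covered by countably many compact sets
\[
\{\ta\in\cC_3:\ \max\operatorname{spec}J\ge\lambda,\ \operatorname{dist}(\lambda,\operatorname{spec}J)\ge1/n\},\qquad\lambda\in\mathbb Q,\ \lambda>1,\ n\ge1 .
\]
By Lemma~\ref{lem:avoid}, each of them attracts only a null set. \qed

\section{Examples of Interest and Implications}\label{sec:ex}
\subsection{Random centers}
\begin{proof}[Proof of Theorem~\ref{thm:random}]
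In an orthonormal basis of $H$, the restriction of $A$ to $H$ is a $d\times(K-1)$ matrix with independent $\mathcal N(0,1/d)$ entries. With probability at least $1-2e^{-t^2/2}$, its singular values lie within $(\sqrt K+t)/\sqrt d$ of $1$ \cite{DS}. Taking $t$ to be a small multiple of $\sqrt d\,K^{-3/2}$ verifies the hypothesis of Theorem~\ref{thm:det}. This proves (a).

For (b), put $\kappa=C\sqrt{K/d}$. Each of the following bounds fails with probability $O(d^{-4})$. First, $\|E\|\le\kappa$. Next, given $Ae$, the vector $g$ has law $\mathcal N(0,|Ae|^2P'/d)$. So $|g|\ge\kappa/C_0$ for an absolute $C_0$, and $\|g\|_\infty\le C\sqrt{(\log d)/d}$. Finally, the law of $P'Eg$ is invariant under rotations of $H'$, and $|P'Eg|\le\|E\|^2$. So $\|P'Eg\|_\infty\le C\kappa^2\sqrt{(\log d)/K}$.

In the stated range of $K$ these bounds imply \eqref{hyp}. By a union bound, they hold with any index $j$ in the role of $K$. Lemma~\ref{lem:spurious} and Proposition~\ref{prop:transfer}(i) now give $K$ spurious local maxima. The matrix $Q$ obtained from index $j$ has an entry near $-1$ in row $j$ and in no other row. Relabeling permutes the columns of $Q$, so these maxima are inequivalent.
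\end{proof}

\subsection{Finite samples}
Both conclusions about EM carry over to large samples. Suppose that population EM started at $\ta^{(0)}$ converges to a nondegenerate local maximum $\bar\ta$. In the norm defined by $W$, the map $\sM$ is a contraction on a ball around $\bar\ta$, and the orbit enters this ball in finitely many steps. Almost surely, the sample EM map and its Jacobian converge to the population ones uniformly on compact sets. Hence, for all large sample sizes $N$, sample EM started at $\ta^{(0)}$ converges to a point $\hat\ta_N$, and $\hat\ta_N\to\bar\ta$.

\subsection{Open questions}
The threshold $\sg_0(K)$ comes from a compactness argument, and we do not bound it or the number of iterations. We do not estimate the probability that a random initialization reaches one of the spurious maxima. The logarithmic window, the range $K>cd$, and heterogeneous multi-reference alignment are not treated here.

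\section{The Third Moment Landscape}\label{sec:third}
We begin with some facts about $S$. For $x\in H$ we have $S(x,x,x)=\sum_ax_a^3$ and $S(x,\cdot,\cdot)=P\operatorname{diag}(x)P$. Hence $S$ is traceless, and
\begin{equation}\label{slice}
\|S(x,\cdot,\cdot)\|_F^2=(1-2/K)|x|^2 .
\end{equation}
For a skew operator $B$ on $H$, let $B\cdot S$ be the derivative of $(e^{tB})^{\otimes3}S$ at $t=0$. Expanding with $\la\nu_a,\nu_b\ra=\delta_{ab}-1/K$ gives
\begin{equation}\label{iso}
|B\cdot S|^2=3(1-2/K)\|B\|_F^2+(6/K)\|B\|_F^2=3\|B\|_F^2 .
\end{equation}

Put $\gamma=1/\sqrt{K(K-1)}$ and $\beta=(K+1)\gamma>1$. The unit vector $e=\nu_i/|\nu_i|$ has $i$th coordinate $(K-1)\gamma$, and its other coordinates are $-\gamma$. For $x=te+x'\in H$ with $x'\perp e$, we have $x_i'=0$ and
\begin{equation}\label{vertex}
S(x,x,x)=\beta t^3-3\gamma t|x|^2+\sum_a{x'_a}^3 .
\end{equation}

\subsection{Rotations in one plane}
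Fix $Q\in\mathcal O$ and an entry $(i,j)$. Let $e=\nu_i/|\nu_i|$ and $e'=Q\nu_j/|\nu_j|$, and put
\[
m=\la e,e'\ra=\frac{KQ_{ij}-1}{K-1},\qquad s=\sqrt{1-m^2}.
\]
Assume $s>0$. Write $e'=me+su$ and $e=me'+sv$, so that $u$ and $v$ are unit vectors with $\la u,v\ra=-m$. We vary $Q$ along the geodesic $e^{tB}Q$, where $B=ue^T-eu^T$. This increases the angle $\arccos m$ by $t$. Dots denote derivatives at $t=0$.

Let $H''$ be the complement in $H$ of the plane of rotation. Write the restriction of $S(u,\cdot,\cdot)$ to $\R u\oplus H''$, and that of $S_Q(v,\cdot,\cdot)$ to $\R v\oplus H''$, as
\[
\begin{pmatrix}U&p^T\\p&M\end{pmatrix},\qquad\begin{pmatrix}V&p'^T\\p'&M'\end{pmatrix}.
\]
These blocks are constant along the geodesic. By \eqref{slice} and \eqref{vertex},
\begin{equation}\label{blocks}
\begin{gathered}
U^2+2|p|^2+\|M\|_F^2=\Lambda:=\frac{K-3}{K-1},\\
U=\sum_au_a^3,\qquad |p|^2=\sum_au_a^4-U^2-\frac1{K-1}.
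\end{gathered}
\end{equation}
The same holds for $V,p',M'$, with $Q^Tv$ in place of $u$. Put $\tau=\la p,p'\ra$ and $\zeta=\beta^2-UV$.

\begin{lemma}\label{lem:plane}
We have $\dot F=-3sG(m)$ and $\ddot F=3s^2G'(m)-3mG(m)$, where
\[
G(m)=\zeta m^2-\beta(U+V)\,m\sqrt{1-m^2}+2\tau m-\beta\gamma-\la M,M'\ra .
\]
\end{lemma}
\begin{proof}
The function $F$ differs from $\la S,S_Q\ra$ by a constant. Let $I_e$ be the symmetric tensor of the form $3\la e,x\ra|x|^2$. It is orthogonal to traceless tensors, and $\la I_e,I_{e'}\ra=3(K+1)m$. Therefore
\[
\la S,S_Q\ra=\la S+\gamma I_e,\,S_Q+\gamma I_{e'}\ra-3\beta\gamma m .
\]
By \eqref{vertex}, the form of $S+\gamma I_e$ at $te+zu+x$, with $x\in H''$, is
\[
\beta t^3+Uz^3+3z^2\la p,x\ra+3z\la x,Mx\ra+S(x,x,x).
\]
The same holds for $S_Q+\gamma I_{e'}$ in the basis $e',v$. Pairing terms of equal degree in $x$ gives
\[
F=\zeta m^3+\beta(U+V)s^3+3\tau m^2-3(\beta\gamma+\la M,M'\ra)m+\text{const}.
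\]
Thus $dF/dm=3G$, and the lemma follows from $\dot m=-s$ and $\dot s=m$.
\end{proof}

\begin{lemma}\label{lem:tests}
There is an absolute constant $c_1>0$ such that the following hold.
\begin{enumerate}
\item[(a)] If $m\ge1/\sqrt2$, then $\ddot F\ge3/K$ or $|\dot F|\ge3s/K$.
\item[(b)] If $m\le1/\sqrt2$ and $Q_{ij}$ is a largest entry of both its row and its column, then $\ddot F\ge3/(8K)-|\dot F|$.
\item[(c)] The conclusion of \emph{(b)} also holds if $Q_{ij}>0$ and all entries of its row and column are at most $c_1/\sqrt K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\omega=4/(K-1)$. Note that $\beta^2-\Lambda\ge\omega$, so $\zeta>0$.

(a) By \eqref{blocks} and the Cauchy--Schwarz inequality, $UV-2\tau+\la M,M'\ra\le\Lambda$. Hence
\[
G(1)\ge\beta(\beta-\gamma)-\Lambda=\omega .
\]
Also $2\tau\ge-\sqrt{(\Lambda-U^2)(\Lambda-V^2)}\ge UV-\Lambda\ge\omega-\zeta$. The term with $U+V$ cancels from the following combination:
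\begin{align*}
ms^2G'(m)-(2m^2-1)\big(G(1)-G(m)\big)&=(1-m)\big[(1+m)\zeta+2\tau(1+m-m^2)\big]\\
&\ge(1-m)(1+m-m^2)\,\omega .
\end{align*}
Since $2m^2\ge1$, we get $ms^2G'\ge m^3\omega-(2m^2-1)G$. Using $0\le3m^2-1\le2m^3$,
\[
\ddot F/3\ \ge\ m^2\omega-\frac{3m^2-1}m\,G\ \ge\ m^2\big(\omega-2\max(G,0)\big).
\]
If $\ddot F<3/K$, this forces $G\ge1/K$, and so $|\dot F|\ge3s/K$.

In (b) and (c) we will have $|m|\le s$. Since $\ddot F=3s^2G'+(m/s)\dot F$, it suffices to show that $G'\ge1/(4K)$. Here
\begin{equation}\label{Gprime}
G'=2m(\beta^2-UV)+2\tau-\beta(U+V)(s^2-m^2)/s .
\end{equation}
Let $n=-\min_au_a$, so that $0<n\le1$.

(b) Columns of $Q$ sum to one, so $m\ge0$. By \eqref{Gprime}, $G'$ is at least the sum of
\[
\chi=m(\beta^2-U^2)-\beta U(s^2-m^2)/s-|p|^2
\]
and the same expression in $V,p'$. By symmetry it suffices to show that $\chi\ge1/(K-1)$. If $m\ge2/3$ and $U\le0$, then $2|p|^2\le\Lambda-U^2$ gives $\chi\ge(\beta^2-\Lambda)/2\ge\omega/2$.

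For the remaining cases, let $X$ be a random variable equal to $u_a/\beta$ with probability $u_a^2$, and put $h=m/s$. By \eqref{blocks},
\[
\chi=\beta^2\big[(h-\E X)(s+m\,\E X)-\operatorname{Var}X\big]+\frac1{K-1}.
\]
The $i$th coordinate of $e'$ is its largest, so $su_a-\gamma m\le(K-1)\gamma m$ for $a\ne i$. Thus $-n/\beta\le X\le h$, which implies $\operatorname{Var}X\le(h-\E X)(\E X+n/\beta)$. It remains to prove
\begin{equation}\label{goal}
n/\beta+(1-m)\E X\le s .
\end{equation}

Suppose first that $m\le2/3$, and put $y=sn/\beta\in[0,1]$. Since $X=-y/s$ with probability at least $y^2/s^2$, we have $s\,\E X\le m-y^2(m+y)/s^2$. Multiplying \eqref{goal} by $s$, it suffices to check that
\[
(m+y)\Big(1-\frac{y^2}{1+m}\Big)\le1 .
\]
The left side increases with $m$. For $m=2/3$ its maximum is $242/243$, attained at $y=5/9$.

Suppose finally that $m\ge2/3$ and $U>0$. Since $U\le(1-n^2)^{3/2}-n^3$, we have $n\le1/\sqrt2$. The left side of \eqref{goal} is at most $n+\frac13[(1-n^2)^{3/2}-n^3]$. This function increases on $[0,1/\sqrt2]$, and so is at most $1/\sqrt2\le s$.

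(c) Put $\delta=c_1/\sqrt K$. Columns sum to one, so $1/K\le\delta$. Hence $|m|\le C\delta$ and $u_a\le C\delta$ for all $a$. Let $n_3=\sum_{u_a<0}|u_a|^3\ge n^3$. Then $U=-n_3+O(\delta)$ and $\sum_au_a^4\le nn_3+O(\delta)$, so
\[
-\beta U-|p|^2\ge n_3(1+n^3-n)-C\delta\ge n_3/2-C\delta .
\]
For small $c_1$, the positive coordinates of $u$ carry at most half of $|u|^2$. H\"older's inequality then gives $n_3\ge(8K)^{-1/2}$. The same bounds hold for $v$. By \eqref{Gprime}, $G'\ge(8K)^{-1/2}-C\delta\ge1/(4K)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:benign}}
At a permutation, the Hessian of $\ell_\Gamma$ is positive definite by \eqref{ell} and \eqref{iso}. Put $\kappa=\|\Gamma-I\|$, $D=S_Q-S$ and $\mathcal E=\Gamma^{\otimes3}-I$. Then $\|\mathcal E\|\le4\kappa$, and
\[
\ell_\Gamma=2(K-F)+\Delta,\qquad\Delta=\la D,\mathcal ED\ra .
\]

Let $\flat$ denote the flattening of a $3$-tensor to a map $H\otimes H\to H$. By \eqref{slice}, $\|S^\flat\|=\|S_Q^\flat\|\le1$. The matrix $\Xi=(\mathcal ED)^\flat(S_Q^\flat)^T$ therefore satisfies
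\[
\|\Xi\|\le8\kappa,\qquad\|\Xi\|_F\le4\kappa|D| .
\]
Along any of the geodesics above, $\dot\Delta=6\la B,\Xi\ra$, so $|\dot\Delta|\le6|(\Xi-\Xi^T)e|$. Also $|\dot D|,|\ddot D|\le C$ and $|D|\le2\sqrt K$, so $|\ddot\Delta|\le C\kappa\sqrt K$.

Now let $Q$ be critical with positive semidefinite Hessian. For every entry with $s>0$, we obtain
\begin{equation}\label{socp}
|\dot F|\le3|(\Xi-\Xi^T)e|\le48\kappa,\qquad\ddot F\le Cc_0/K .
\end{equation}

Call an entry \emph{matched} if $m\ge1/\sqrt2$. Then $Q_{ij}>1/\sqrt2$, so each row and column contains at most one matched entry. For small $c_0$, Lemma~\ref{lem:tests}(a) and \eqref{socp} show that a matched entry has $s\le K|(\Xi-\Xi^T)e|$. In particular $s\le16c_0/\sqrt K$. The vectors $\nu_i$ satisfy $\sum_i\nu_i\nu_i^T=P$, so the sum $\mathcal S$ of $s^2$ over the matched entries obeys
\[
\mathcal S\le CK^2\|\Xi\|_F^2\le Cc_0^2|D|^2/K .
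\]

Let $k$ be the number of columns with no matched entry. We have $|D|^2=2\sum_j(1-\sum_aQ_{aj}^3)$. For a matched entry, $Q_{ij}\ge m$, so the other entries of its row, and of its column, have squares summing to at most $s^2$. A matched column therefore has $1-\sum_aQ_{aj}^3\le3s^2$. It follows that $|D|^2\le4k+6\mathcal S$, and hence
\begin{equation}\label{Sbound}
\mathcal S\le Cc_0^2\,k/K .
\end{equation}
If $k=0$, then $\mathcal S=0$ and $Q$ is a permutation.

Suppose that $k\ge1$. The unmatched rows and columns form a $k\times k$ block. Rows of $Q$ sum to one, so by Cauchy--Schwarz and \eqref{Sbound} the entries of this block sum to at least $k-\sqrt{kK\mathcal S}>0$. Let $Q_{ij}>0$ be the largest entry of the block. The entries of row $i$ and column $j$ outside the block are at most $16c_0/\sqrt K\le c_1/\sqrt K$.

If $Q_{ij}\ge c_1/\sqrt K$, then Lemma~\ref{lem:tests}(b) applies. Otherwise Lemma~\ref{lem:tests}(c) applies. In either case $\ddot F\ge3/(8K)-48\kappa$, which contradicts \eqref{socp} for small $c_0$. \qed

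\subsection{Proof of Lemma~\ref{lem:spurious}}
Here $e=\nu_K/|\nu_K|$, and $o(1)$ denotes quantities that tend to zero uniformly as $\eta\to0$, with $C_0$ fixed. Put
\[
\mu=(|g|/4)^{2/3}\asymp\kappa^{2/3},\qquad y_0=-g/(4\mu).
\]
Then $|y_0|^2=\mu$. By \eqref{hyp} and $|g|\le\sqrt K\|g\|_\infty$,
\begin{equation}\label{small}
\kappa=O(\mu^{3/2}),\quad 1/K=o(\mu),\quad\|y_0\|_\infty=o(\mu),\quad\|P'Ey_0\|_\infty=o(\mu^2).
\end{equation}

\medskip\noindent\textbf{A. Coordinates.}
For $y\in H'$ and $B$ skew on $H'$, let $w=\sqrt{1-|y|^2}\,e+y$ and $P_w=I-ww^T$, and put
\[
Q(y,B)=(I-2ww^T)\exp(P_wBP_w).
\]
This is a chart of $\mathcal O$ near $I-2ee^T$. We measure $B$ in the Frobenius norm.

On matrices with $\|Q\|\le1$, the first three derivatives of $Q\mapsto\sum_j(Q\nu_j)^{\otimes3}$ are bounded, in Frobenius norms, by absolute constants. This follows from $|\sum_jq_j\otimes q_j\otimes x_j|\le\|Q\|^2\|X\|_F$, where $q_j,x_j$ are the columns of $Q,X$, and from its higher order analogues. Also $|D|^2=4+O(1/K)$ at the origin of the chart, by \eqref{refl} below. So $\ell_I$ and $\Delta/\kappa$ have derivatives of order at most three bounded by absolute constants on a fixed ball.

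We have $Q(y,-B)=Q(y,B)^T$ and $F(Q^T)=F(Q)$, so $\ell_I$ is even in $B$. At the origin, its Hessian in $B$ is $6\|B\|_F^2$, by \eqref{vertex} and by \eqref{iso} with $K-1$ in place of $K$. Write $\ell=\ell_\Gamma$. For $|y|=O(\sqrt\mu)$ and $\|B\|_F=O(\kappa)$, we conclude that
\begin{equation}\label{Bdir}
\begin{gathered}
\la\nabla_B\ell,B\ra\ge5\|B\|_F^2-C\kappa\|B\|_F,\qquad\nabla_B^2\ell\succeq5I,\\
\nabla_y\nabla_B\ell=O(\kappa),\qquad\nabla_y\ell(y,B)=\nabla_y\ell(y,0)+O(\kappa^2).
\end{gathered}
\end{equation}

\medskip\noindent\textbf{B. The objective on reflections.}
For $Q=I-2ww^T$, summing the cubes of the entries gives
\begin{equation}\label{refl}
\ell_I=12-24\sum_aw_a^4+16\Big(\sum_aw_a^3\Big)^2 .
\end{equation}
Put $t=|y|^2$ and $r=\sum_ay_a^3$. Substituting for $w$, we find $\ell_I=\Phi(t,r)-24\sum_ay_a^4$, where in $C^2$ near the origin
\[
\Phi(t,r)=12-24(1-t)^2+16\big((1-t)^{3/2}+r\big)^2+O(1/K).
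\]
In particular $\Phi_t=48t+O(t^2+|r|+1/K)$, and $\Phi_{tt}>0$ near the origin.

Next, keep only the part of $\Gamma^{\otimes3}-I$ that is linear in $E$. Using \eqref{slice}, we get $\Delta=-6\la Q\circ Q,EQ\ra+\text{const}$, with an error of $O(\kappa^2)$ in $C^2$. On reflections, this function is a constant plus
\[
12\la w,Ew\ra+24\sum_aE_{aa}w_a^2-48\la w^3,Ew\ra-24\la w^2,Ew^2\ra+48\la w^2,Ew\ra\sum_aw_a^3 .
\]
The derivatives of this polynomial are $O(\kappa)$ on the unit ball. So we may replace $e$ by the last coordinate vector, at a cost of $O(\kappa/\sqrt K)$ in $C^1$. Expanding to second order in $y$ then gives
\[
\nabla_y\Delta(y,0)=24g+24P'Ey+P'(d\circ y)+O\big(\kappa|y|^2+\kappa/\sqrt K+\kappa^2\big),
\]
for a vector $d$ with $\|d\|_\infty\le C\kappa$.

Fix a large absolute constant $C_1$ and a small absolute constant $\delta$. Consider the compact convex set
\[
|y|\le2\sqrt\mu,\qquad\|y\|_\infty\le\delta\mu,\qquad\|B\|_F\le C_1\kappa .
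\]
On this set, the estimates above and \eqref{small} give $\nabla_y\ell=P'\xi$, where for $a<K$
\begin{equation}\label{grad}
\xi_a=\big(96|y|^2+o(\mu)\big)y_a+b_ay_a^2-96\mu\,y_{0,a}+24(P'Ey)_a+\rho_a,
\end{equation}
with $|b_a|\le C$ and $|\rho|=o(\mu^2)$.

\medskip\noindent\textbf{C. The minimizer is interior.}
Let $(y,B)$ minimize $\ell$ on this set. By \eqref{Bdir}, $\|B\|_F<C_1\kappa$. The point $(y_0,B)$ is feasible, so $\la\xi,y-y_0\ra\le0$. We use the inequalities
\begin{gather*}
\big\la|y|^2y-|y_0|^2y_0,\ y-y_0\big\ra\ge\tfrac12\mu|y-y_0|^2,\\
|y^2|\le|y_0^2|+2\delta\mu|y-y_0|=o(\mu^{3/2})+2\delta\mu|y-y_0| .
\end{gather*}
Together with \eqref{grad}, they give $(48-C\delta)\mu|y-y_0|\le o(\mu^{3/2})$. Hence $|y-y_0|=o(\sqrt\mu)$. In particular $|y|^2=(1+o(1))\mu$, and the first constraint is inactive.

It also follows that $\|P'Ey\|_\infty\le\|P'Ey_0\|_\infty+\kappa|y-y_0|=o(\mu^2)$. So, uniformly in $a$,
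\[
\xi_a=(96+O(\delta))\,\mu y_a+o(\mu^2).
\]
Suppose that $y_a=\delta\mu$ for some $a$. Since $\sum_by_b=0$, some $b<K$ has $y_b\le0$, and then $\xi_a>\xi_b$. Decreasing $y_a$ and increasing $y_b$ by the same small amount is feasible and lowers $\ell$, a contradiction. The case $y_a=-\delta\mu$ is symmetric. Thus $(y,B)$ is an interior point.

\medskip\noindent\textbf{D. Nondegeneracy.}
At this point, part B gives
\[
\nabla^2_y\ell\succeq\big(2\Phi_t-C\|y\|_\infty-O(\kappa)\big)I\succeq48\mu I .
\]
By \eqref{Bdir}, the $B$-block is at least $5I$, and the mixed block is $O(\kappa)=o(\sqrt\mu)$. So the Hessian is positive definite. Finally, $|y|\le2\kappa^{1/3}$ and $\ell(y,B)=4+o(1)$. \qed

\appendix
\section{EM Avoids Saddles}
Results such as \cite{LSJR,JZBWJ} exclude convergence to a strict saddle for gradient steps that are local diffeomorphisms. The Jacobian of standard EM is singular everywhere when $d\ge K$, and we must also allow for orbits that do not converge. We therefore give a direct cone argument.

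\begin{lemma}\label{lem:avoid}
Assume that the true centers are affinely independent. Let $\cK$ be a compact set of fixed points of $\sM$, and let $\lambda>1$. Suppose that at each $p\in\cK$ the Jacobian $J_p$ has an eigenvalue larger than $\lambda$, and none equal to $\lambda$. Then the set of $\ta^{(0)}$ with $\operatorname{dist}(\ta^{(t)},\cK)\to0$ has measure zero.
\end{lemma}
\begin{proof}
\emph{Trapped orbits.} For $p\in\cK$, let $|v|_p^2=\la v,W_pv\ra$ and $q_p(v)=|J_pv|_p^2-\lambda^2|v|_p^2$. Then
\[
q_p(J_pv)-\lambda^2q_p(v)=|(J_p^2-\lambda^2)v|_p^2\ge c|v|^2 .
\]
By compactness, there is $\rho>0$ with the following property. Let $p,p'\in\cK$, and let $x,x',p'$ lie within $\rho$ of $p$. Put $v=x'-x$ and $v^+=\sM(x')-\sM(x)$. If $q_p(v)>0$, then
\begin{equation}\label{cone}
q_{p'}(v^+)\ge\lambda^2q_p(v),\qquad|v^+-v|\ge c|v| .
\end{equation}

For $\eta\ll\rho$, let $\mathcal T$ be the closed set of points whose whole orbit stays within $\eta$ of $\cK$. Such orbits have steps of size $O(\eta)$. We claim that if $x,x'\in\mathcal T$ lie within $\eta$ of $p\in\cK$, then $q_p(x'-x)\le0$.

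Suppose not. Let $v_t$ be the difference of the two orbits, and choose $p_t\in\cK$ within $\eta$ of the orbit of $x$, with $p_0=p$. Whenever \eqref{cone} applies at time $t$, it gives $|v_t|\le C|v_{t+1}-v_t|=O(\eta)$. Then $|v_{t+1}|=O(\eta)$, so it applies at time $t+1$ as well. Thus $v_t$ stays bounded while $q_{p_t}(v_t)\ge\lambda^{2t}q_p(v_0)$, a contradiction.

\emph{Reduction to an invertible map.} The posterior weights depend on $\ta$ only through the slopes and intercepts of the logits,
\[
\pi(\ta)=\big(\ta_i-\ta_K,\ \tfrac12|\ta_K|^2-\tfrac12|\ta_i|^2\big)_{i<K}\in\R^{(K-1)(d+1)} .
\]
So $\sM=\sN\circ\pi$ for a smooth map $\sN$, and $\pi(\ta^{(t)})$ is an orbit of $\Psi=\pi\circ\sN$.

At the truth, \eqref{missing} shows that the kernel of $J$ consists of the common translations orthogonal to the span of the centers. So $J=D\sN\,D\pi$ is diagonalizable of rank $(K-1)(d+1)$. Hence $D\Psi=D\pi\,D\sN$ is invertible at the image of the truth, and $D\pi$ is onto at the truth.

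As in the proof of Theorem~\ref{thm:det}, $\Psi$ is real analytic on the set where the slopes are linearly independent. This set has full measure, and each of its (one or two) components contains the image of a relabeling of the truth. So $\Psi$ and the polynomial map $\pi$ are submersions almost everywhere. Their preimages of null sets are therefore null.

\emph{Conclusion.} For $p\in\cK$, let $v$ be a top eigenvector of $J_p$, and put $b=D\pi(p)v$. Then $D\sN(\pi(p))\,b=J_pv$, and $q_p(J_pv)>0$. By the claim, there is a ball $U_p$ around $\pi(p)$ such that $U_p\cap\sN^{-1}(\mathcal T)$ meets each line parallel to $b$ at most once. By Fubini's theorem this set is null.

Finitely many of the balls $U_p$ cover $\pi(\cK)$. If $\operatorname{dist}(\ta^{(t)},\cK)\to0$, then for large $t$ the point $\Psi^t(\pi(\ta^{(0)}))$ lies in one of the corresponding null sets. Hence $\ta^{(0)}$ lies in a countable union of null sets.
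\end{proof}

\end{document}
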